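\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cork}{\operatorname{cork}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
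\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{The statistical preservers of non-singular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi$ and $\psi$ be arbitrary maps from $\Mat_n(\F_q)$ to itself, and let $A$ and $B$ be independent uniformly random matrices. We prove that, for $q$ fixed and $n$ large, the ranks of $A-B$ and of $\varphi(A)-\psi(B)$ are almost independent unless $\varphi$ and $\psi$ both agree, up to bounded rank and on a positive proportion of the matrices, with a single automorphism of the Grassmannian of $n$-spaces in $\F_q^{2n}$. The converse holds as well. The proportion is polynomial and the rank is logarithmic in the amount of dependence, which is optimal up to constants. If the non-singularity of $A-B$ is equivalent to that of $\varphi(A)-\psi(B)$ outside a proportion $\eps$ of the pairs, we show that both maps equal a single standard map outside a proportion $O(\eps)$ of the matrices. No additivity, injectivity or surjectivity is assumed. We deduce a gap theorem for affine preservers and the stability of Hua's theorem over finite fields.
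\end{abstract}

\section{Introduction}

Throughout, $q$ is a fixed prime power and $\F$ is the field with $q$ elements. We write $\calM:=\Mat_n(\F)$, we let $\mu$ be the uniform probability measure on $\calM$, and we set $\cork X:=n-\rk X$. A \textbf{Frobenius map} is a map of the form $X\mapsto PXQ$ or $X\mapsto PX^tQ$, with $P$ and $Q$ in $\GL_n(\F)$. A \textbf{Hua map} is a map of the form $X\mapsto u(X^\sigma)+R$, where $u$ is a Frobenius map, $R\in\calM$, and $\sigma$ is an automorphism of $\F$ applied to the entries.

Our starting point is the following result. It is due to Dieudonn\'e \cite{Dieudonne} for linear maps and to de Seguins Pazzis \cite{dSP} for affine maps, and it holds over infinite fields too.

\begin{theo}\label{classical}
Assume that $n\geq 2$ and $(n,q)\neq(2,2)$. An affine bijection of $\calM$ that maps $\GL_n(\F)$ into itself is a Frobenius map.
\end{theo}

If $u$ is affine with linear part $\vec u$, then $u(A-B)=u(A)-\vec u(B)$. Thus Theorem \ref{classical} is about special pairs of maps $(\varphi,\psi)$ that satisfy
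\begin{equation}\label{exact}
A-B\in\GL_n(\F)\iff \varphi(A)-\psi(B)\in\GL_n(\F).
\end{equation}
A central aim of the theory of preservers is to find how little needs to be assumed for the standard maps to appear. Hua \cite{Hua,Wan} showed that additivity is not needed for bijections that preserve the relation $\rk(A-B)=1$ in both directions, and Chow \cite{Chow} proved the corresponding statement for Grassmannians. Bijections that satisfy \eqref{exact} with $\varphi=\psi$ were determined by Havlicek and \v Semrl \cite{HS} over fields with at least three elements, following work of Blunck and Havlicek \cite{BH} on Grassmannians. \v Semrl \cite{Semrl} studied what remains of Hua's theorem without bijectivity. Recent results on linear rank preservers and on pairs of non-linear preservers can be found in \cite{Huang,Yurkov}.

In all these works the preserving property is required of \emph{every} matrix or pair of matrices. Over a finite field one can ask for much less. With $A$ and $B$ independent and uniform in $\calM$, we let $\err(\varphi,\psi)$ be the probability that \eqref{exact} fails. We let $\dep(\varphi,\psi)$ be the total variation distance between the joint law of
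$$\bigl(\rk(A-B),\ \rk(\varphi(A)-\psi(B))\bigr)$$
and the product of its two marginals. We shall describe the pairs for which $\err$ is small and, more importantly, those for which $\dep$ is merely bounded away from zero. The latter include every pair for which the two sides of \eqref{exact} are noticeably correlated.

Hua maps do not suffice for the second problem. Indeed $A^{-1}-B^{-1}$ has the same rank as $A-B$, and more than a quarter of all matrices are non-singular. Set $V:=\F^n\times\F^n$ and $V_\infty:=\{0\}\times\F^n$, and let $\calG$ be the set of $n$-dimensional subspaces of $V$, with the distance $d(E,E'):=n-\dim(E\cap E')$. \emph{We identify a matrix $A$ with its graph $\{(x,Ax)\mid x\in\F^n\}$.} Then $\calM$ is the set of complements of $V_\infty$, and $d(A,B)=\rk(A-B)$. Taking orthogonals for the form $\bigl((x,y),(x',y')\bigr)\mapsto x^ty'-y^tx'$ extends transposition to $\calG$. A \textbf{Chow map} is a permutation of $\calG$ induced by a semilinear bijection of $V$, possibly followed by transposition. Chow maps are isometries, and those that fix $V_\infty$ induce Hua maps on $\calM$.

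The proof of Theorem \ref{classical} rests on Dieudonn\'e's description of the largest affine spaces of singular matrices. After some preliminaries in Section \ref{prelim}, we prove a statistical substitute for it in Section \ref{measures}: for two measures that are not too concentrated, any anomaly in the rank of a difference is caused by translates of Dieudonn\'e's spaces. Sections \ref{depsection} and \ref{errsection} then treat the two problems above.

Several of our tools have precedents. Lemma \ref{moment} is a weak relative of the hypercontractive inequalities of Khot, Minzer and Safra \cite{KMS} and of Ellis, Kindler and Lifshitz \cite{EKL}. The latter combine such an inequality with a decomposition into spread pieces, as we do in Section \ref{measures}; see also \cite{GPW} for such decompositions. The passage from additive quadruples to an affine map is standard \cite{Sam}, and its polynomial form is due to Gowers, Green, Manners and Tao \cite{GGMT}. The results closest in spirit to ours that we know of are the theorem of Aggarwal, Dodis and Lovett \cite{ADL} on the inner product of two arbitrarily modified vectors, and the probabilistic fundamental theorem of projective geometry in \cite{KLOS}.

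\vskip 2mm
We close this section with our results. In each of them, $K$ is a positive constant that depends only on $q$. The first one is the main theorem.

\begin{theo}\label{main}
Let $\varphi,\psi:\calM\to\calM$ be arbitrary maps.
\begin{enumerate}[(a)]
\item Let $0<\eps\leq 1/2$ and $n\geq n_0(q,\eps)$. If $\dep(\varphi,\psi)\geq\eps$, then there is a Chow map $g$ such that
\begin{equation}\label{close}
\mu\{A\mid d(\varphi(A),g(A))\leq r\}\geq\delta
\quad\text{and}\quad
\mu\{B\mid d(\psi(B),g(B))\leq r\}\geq\delta,
\end{equation}
with $r=K\log(1/\eps)$ and $\delta=\eps^K$.
\item Conversely, let $r\geq0$, $\delta>0$ and $n\geq n_0(q,r,\delta)$. If \eqref{close} holds for some Chow map $g$, then $\dep(\varphi,\psi)\geq\eps(q,r,\delta)>0$.
\end{enumerate}
\end{theo}

\begin{theo}\label{robust}
Let $n\geq n_0(q)$, and let $\varphi,\psi:\calM\to\calM$ be arbitrary maps. There is a Hua map $h$ such that
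$$\mu\{A\mid\varphi(A)\neq h(A)\}+\mu\{B\mid\psi(B)\neq h(B)\}\leq K\err(\varphi,\psi).$$
\end{theo}

\begin{cor}\label{gap}
Let $n\geq n_0(q)$, and let $u$ be an affine endomorphism of $\calM$ that is not a Frobenius map. Then, for a proportion at least $1/K$ of the matrices $X$, exactly one of $X$ and $u(X)$ is singular.
\end{cor}

\begin{cor}\label{stable}
Let $r$ be a positive integer and $n\geq n_0(q,r)$. Let $\varphi:\calM\to\calM$ satisfy $|\rk(\varphi(A)-\varphi(B))-\rk(A-B)|\leq r$ for all $A$ and $B$. Then there is a Hua map $h$ such that $\rk(\varphi(A)-h(A))\leq Kr^2$ for every $A$.
\end{cor}

The bounds in Theorem \ref{main}(a) are optimal apart from the value of $K$ (Remark \ref{sharp}). We do not compute the thresholds $n_0$. Some threshold is needed in Theorem \ref{robust}: the non-linear affine preservers $u$ of $\GL_2(\F_2)$ found in \cite{dSP} satisfy $\err(u,\vec u)=0$ and $u\neq\vec u$.

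\section{Random matrices with a common restriction}\label{prelim}

The integer $n$ is always assumed to be large. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. They may depend on $q$ and on the other fixed parameters, but they are uniform in all maps, sets and measures. The constant in $O_q(\cdot)$ depends only on $q$. Two probability laws are called \emph{close} when their total variation distance is $o(1)$.

Set $c_q:=\prod_{i\geq1}(1-q^{-i})>1/4$. We use the following standard counts.
\begin{itemize}
\item The number $\gauss{N}{k}$ of $k$-subspaces of $\F^N$ is at most $\min(4q^{k(N-k)},q^{kN})$.
\item A given $e$-subspace of $\F^N$ lies in a uniformly random $i$-subspace with probability at most $q^{e(i-N)}$.
\item The number of matrices of rank $l$ in $\calM$ lies between $\frac14q^{l(2n-l)}$ and $4q^{l(2n-l)}$.
\end{itemize}

A subspace $U$ of $V$ is \textbf{admissible} when $U\cap V_\infty=\{0\}$. The set $Z_U:=\{A\in\calM\mid U\subset A\}$ then has measure $q^{-n\dim U}$, and we let $\mu_U$ be the uniform probability on it. For other subspaces $Z_U$ is empty. Hence, for any subspace $I$ of $V$ and any integer $k\geq0$,
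\begin{equation}\label{schubert}
\mu\{A\mid\dim(A\cap I)\geq k\}\leq4q^{-k(k+n-\dim I)}.
\end{equation}
A \emph{random $i$-space} means a uniformly random admissible subspace of dimension $i$, and a \emph{point} means an admissible subspace of dimension $1$. Choosing a random $i$-space $U$ and then $A\in Z_U$ is the same as choosing $A\in\calM$ and then an $i$-subspace $U\subset A$. Notice also that boundedly many independent random vectors of $V$ are linearly independent with admissible span, with probability $1-o(1)$.

Fix a non-trivial additive character $\chi$ of $\F$, and put $\chi_Y(X):=\chi(\tr(Y^tX))$. For a function $F$ and a measure $\nu$ on a matrix space, we set
$$\widehat F(Y):=\E_X\,F(X)\overline{\chi_Y(X)},\qquad \widehat\nu(Y):=\int\chi_Y\,d\nu.$$
If $F:\calM\to\mathbb R$ depends only on the rank, then so does $\widehat F$, and Parseval's identity gives
\begin{equation}\label{radial}
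|\widehat F(Y)|\leq2\,\|F\|_{L^2(\mu)}\,q^{-l(2n-l)/2}\qquad\text{where } l=\rk Y.
\end{equation}
It follows that, for every subset $D$ of $\calM$,
\begin{equation}\label{mixing}
\E_A\Bigl|\E_B\,F(A-B)\one_D(B)-\mu(D)\,\E F\Bigr|^2=O\bigl(\|F\|_{L^2(\mu)}^2\,q^{-2n}\bigr).
\end{equation}

Fix $i\geq1$. Take a random $i$-space $U$, and then $A$ and $B$ independently in $Z_U$. The pair $(A,B)$ has density $\rho_i(A-B)$ with respect to $\mu\otimes\mu$, where
\begin{equation}\label{rho}
\rho_i(X):=\frac1{m_i}\gauss{\cork X}{i},\qquad m_i:=\gauss niq^{-in}\leq4q^{-i^2}.
\end{equation}

\begin{lemme}\label{planting}
\begin{enumerate}[(i)]
\item For every $Y\in\calM$, one has $\E_X\,\rho_i(X)\rho_i(X+Y)\leq1+\sum_{e=1}^iq^{e(2i-\rk Y)}$. In particular $\|\rho_i\|_{L^2(\mu)}=O(1)$.
\item For every $D\subset\calM$, a random $i$-space $U$ satisfies $\E_U|\mu_U(D)-\mu(D)|^2=O(q^{-n})$.
\end{enumerate}
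\end{lemme}

\begin{proof}
Let $P$ and $P'$ be independent uniform $i$-subspaces of $\F^n$. We have $\rho_i(X)=q^{in}\,\Prob(P\subset\Ker X)$, so the left-hand side of (i) equals $\E\bigl[q^{n\dim(P\cap P')}\one_{P\cap P'\subset\Ker Y}\bigr]$. The probability that $P\cap P'$ is an $e$-subspace of $\Ker Y$ is at most $q^{e(n-\rk Y)}q^{2e(i-n)}$. This gives (i).

The left-hand side of (ii) equals $\E\,(\rho_i-1)(A-B)\one_D(A)\one_D(B)$, so (ii) follows from \eqref{mixing}.
\end{proof}

\section{A Dieudonn\'e theorem for measures}\label{measures}

\begin{Def}
A \textbf{column wall} is a set $\{A\in\calM\mid Ax=y\}$ with $x\neq0$, that is, a set $Z_p$ with $p$ a point. A \textbf{row wall} is a set $\{A\in\calM\mid A^tx=y\}$ with $x\neq0$. In both cases $\F x$ is the \emph{direction} of the wall.

Consider a family of walls with non-empty intersection. Let $P$ and $Q$ be the spans of the directions of its column walls and of its row walls. The \textbf{type} of the family is $(a,b):=(\dim P,\dim Q)$, its \textbf{order} is $a+b$, and its intersection is called a \textbf{cell}. The empty family gives the cell $\calM$.
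\end{Def}

The walls are the translates of the singular subspaces of dimension $n(n-1)$ described by Dieudonn\'e. A cell is a translate of $\{X\mid XP=0,\ X^tQ=0\}$, and it has measure $q^{-(a+b)n+ab}$. We only meet cells of bounded order. Such a cell determines $P$ and $Q$, and it lies in exactly $(q^a+q^b-2)/(q-1)\leq q^{a+b}$ walls.

\begin{Not}
We let $\pi_{a,b}$ be the limit, as $N\to\infty$, of the law of $N-\rk X$ for $X$ uniform in $\Mat_{N-b,N-a}(\F)$. It exists by the classical formula for the number of matrices of given rank. The mass that it gives to $0$ is $c_q$ if $a=b=0$, and is zero otherwise.

For a set $\calH$ of walls, $t_\calH(A,B)$ denotes the type of the family of those walls of $\calH$ that contain both $A$ and $B$.
\end{Not}

\begin{theo}\label{structure}
Fix integers $C,N\geq0$ and a real number $\tau>0$. Let $\nu$ and $\nu'$ be measures on $\calM$, of mass at most $1$, with $\nu,\nu'\leq q^{Cn}\mu$. Let $\calH$ be a set of at most $N$ walls that contains every wall $W$ for which $\min(\nu(W),\nu'(W))\geq\tau$. Then, for every $G:\mathbb N\to[0,1]$,
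$$\left|\iint\Bigl(G\bigl(\cork(A-B)\bigr)-\int G\,d\pi_{t_\calH(A,B)}\Bigr)\,d\nu(A)\,d\nu'(B)\right|\leq2\tau q^{2C+2}+o(1).$$
\end{theo}

A bounded set $\calH$ as in the theorem always exists, by the next lemma.

\begin{lemme}\label{fewwalls}
Fix $C$, $N$ and $\tau$ as above, and let $\nu\leq q^{Cn}\mu$ have mass at most $1$.
\begin{enumerate}[(i)]
\item Let $\calH$ be a set of at most $N$ walls. For every $A$ outside a set of $\nu$-measure $o(1)$, the walls of $\calH$ that contain $A$ form a family of order at most $C$. In particular there are at most $q^C$ of them.
\item Fewer than $\lceil2q^C/\tau\rceil$ walls satisfy $\nu(W)\geq\tau$.
\end{enumerate}
\end{lemme}

\begin{proof}
The exceptional set in (i) is a union of $O(1)$ cells of order $C+1$, each of $\nu$-measure $O(q^{-n})$. If $\lceil2q^C/\tau\rceil$ walls had measure at least $\tau$, then adding their measures and using (i) would give $2q^C\leq q^C+o(1)$.
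\end{proof}

The analytic part of the proof of Theorem \ref{structure} is the following estimate.

\begin{lemme}\label{moment}
Fix positive integers $L$ and $j$, and set $\theta:=q^{-n/2}$. Let $\lambda$ be a probability measure on $\Mat_{n_1,n_2}(\F)$, where $n_1,n_2\leq n$, whose density with respect to the uniform probability is at most $q^{Ln}$. Assume that every set $\{X\mid Xx=y\}$ or $\{X\mid X^tx=y\}$ with $x\neq0$ has $\lambda$-measure at most $\theta$. Then
$$\sum_{\rk Y=j}|\widehat\lambda(Y)|^2=o(q^{jn}).$$
\end{lemme}

\begin{proof}
Put $f:=|\widehat\lambda|$ and write the sum as $\omega q^{jn}$. We may assume that $\omega\geq\theta$. For a matrix $Y_0$ and a vector $v\neq0$, Parseval's identity on $\F^{n_1}$ gives
\begin{equation}\label{line}
\sum_{u}f(Y_0+uv^t)^2=q^{n_1}\sum_y\Bigl|\int_{Xv=y}\chi_{Y_0}\,d\lambda\Bigr|^2\leq\theta q^n.
\end{equation}
The same bound holds with the roles of $u$ and $v$ exchanged.

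Let $P\subset\F^{n_1}$ and $Q\subset\F^{n_2}$ be subspaces of bounded dimension. Let $\calC=\calC(P,Q,s)$ be the set of matrices $Y$ of rank $j$ such that
$$\dim\frac{P+\im Y}{P}+\dim\frac{Q+\im Y^t}{Q}=s.$$
Such a matrix can be written $\sum c_{\alpha\beta}u_\alpha v_\beta^t$, where $(u_\alpha)$ and $(v_\beta)$ are bases of $P+\im Y$ and $Q+\im Y^t$ that extend fixed bases of $P$ and $Q$. There are $O(1)$ choices for $(c_{\alpha\beta})$, and $s$ new vectors, so $|\calC|=O(q^{sn})$.

Suppose that $s\geq1$, and fix the coefficients and all the new vectors but one, say $u$. Then $Y=Y_0+uv^t$ with $Y_0$ and $v$ fixed, and $v\neq0$ because $u$ belongs to $P+\im Y$. By \eqref{line} we get $\sum_\calC f^2=O(\theta q^{sn})$. Therefore $\sum_\calC f^2=O(\theta q^{jn})$ whenever $s\leq j$, the case $s=0$ being obvious. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{class}
\sum_{Y\in\calC}f(Y)=O\bigl(q^{(s+j)n/2}\bigr)\cdot
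\begin{cases}\theta^{1/2}&\text{if }s\leq j,\\ \omega^{1/2}&\text{if }s>j.\end{cases}
\end{equation}

Set $F:=\sum_{\rk Y=j}\overline{\widehat\lambda(Y)}\,\chi_Y$, so that $\int F\,d\lambda=\omega q^{jn}$, and set $m:=2(j+1)(L+1)$. Then
$$(\omega q^{jn})^{2m}\leq q^{Ln}\,\E|F|^{2m}\leq q^{Ln}\sum_{\substack{Y_1+\dots+Y_{2m}=0\\ \rk Y_k=j}}f(Y_1)\cdots f(Y_{2m}).$$
For a term of this sum, define $s_k$ by $Y_k\in\calC\bigl(\sum_{h<k}\im Y_h,\sum_{h<k}\im Y_h^t,s_k\bigr)$. Write $Y_k=R_kS_k^t$, where $R_k$ and $S_k$ have $j$ columns. The product $[R_1\cdots R_{2m}][S_1\cdots S_{2m}]^t$ is zero, so the ranks of its two factors add up to at most $2mj$. This means that $\sum_ks_k\leq2mj$. In particular, $s_k\leq j$ for at least $2m/(j+1)$ indices $k$.

For each of the $O(1)$ possible sequences $(s_k)$, we forget the condition $\sum Y_k=0$ and sum successively over $Y_{2m},\dots,Y_1$ by means of \eqref{class}. We obtain
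$$\omega^{2m}=O\bigl(q^{Ln}\,\omega^m\,(\theta/\omega)^{m/(j+1)}\bigr).$$
Since $\theta^{m/(j+1)}=q^{-(L+1)n}$, this reads $\omega^{m+m/(j+1)}=O(q^{-n})$.
\end{proof}

Given $L\geq1$, we say that a probability measure $\nu$ is \textbf{$L$-spread} on a cell $Z$ when $Z$ has order at most $L$, $\nu(Z)=1$, $\nu\leq q^{Ln}\mu$, and $\nu(W)\leq q^{-n/2}$ for every wall $W$ that does not contain $Z$.

\begin{prop}\label{spread}
Fix $L$. Let $A$ and $B$ be independent, with laws that are $L$-spread on cells $Z$ and $Z'$. Let $(a,b)$ be the type of the family of all walls that contain both $Z$ and $Z'$. Then the law of $\cork(A-B)$ is close to $\pi_{a,b}$.
\end{prop}

\begin{proof}
Let $\nu,\nu'$ be the two laws, and $\mu_Z,\mu_{Z'}$ be the uniform probabilities on the two cells.

\vskip 1mm
\noindent\emph{Step 1: replacing $(\nu,\nu')$ with $(\mu_Z,\mu_{Z'})$ changes the law of the corank by $o(1)$.}
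We claim that, for fixed $l$,
\begin{equation}\label{levels}
\sum_{\rk Y=l}|\widehat{\mu_Z}(Y)|^2=O(q^{ln}),\qquad
\sum_{\rk Y=l}|\widehat\nu(Y)-\widehat{\mu_Z}(Y)|^2=o(q^{ln}).
\end{equation}
In suitable bases, $Z$ is obtained by prescribing boundedly many initial rows and columns. The law $\lambda$ of the remaining block satisfies the assumptions of Lemma \ref{moment}. Split $Y=\begin{bmatrix}Y_0&Y_1\\Y_2&Y'\end{bmatrix}$ accordingly. If $Y'=0$, then $\widehat\nu(Y)=\widehat{\mu_Z}(Y)$. Otherwise $\widehat{\mu_Z}(Y)=0$ and $|\widehat\nu(Y)|=|\widehat\lambda(Y')|$.

Let $e_1$ be the rank of the rows of $Y_1$ modulo the row space of $Y'$, and $e_2$ be the rank of the columns of $Y_2$ modulo the column space of $Y'$. Gaussian elimination gives $\rk Y\geq\rk Y'+e_1+e_2$. Hence a given $Y'$ of rank $j$ occurs in $O(q^{(l-j)n})$ matrices of rank $l$. Together with Lemma \ref{moment}, this proves \eqref{levels}. The same holds for $\nu'$ and $Z'$.

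Now let $F:\calM\to[0,1]$ depend only on the rank. Then
$$\E\,F(A-B)=\sum_Y\widehat F(Y)\,\widehat\nu(Y)\,\overline{\widehat{\nu'}(Y)}.$$
By \eqref{radial} and \eqref{levels}, the terms with $\rk Y\leq L$ change by $o(1)$ in total under the replacement. Each of the four measures has density at most $q^{Ln}$, so its squared Fourier coefficients add up to at most $q^{Ln}$. By \eqref{radial}, the terms with $\rk Y>L$ therefore contribute $O(q^{-n})$, both before and after the replacement.

\vskip 1mm
\noindent\emph{Step 2: reduction to a single cell.}
Under $\mu_Z\otimes\mu_{Z'}$, the matrix $A-B$ is uniform on the affine space $\Delta:=Z-Z'$. Let $(P,Q)$ and $(P',Q')$ be the spans of directions of $Z$ and $Z'$. Then $\Delta$ lies in a cell $Z''$ whose spans of directions are $(P\cap P',Q\cap Q')$. The translation spaces of $\Delta$ and $Z''$ are
$$\vec\Delta=Q^\perp\otimes P^\perp+Q'^\perp\otimes P'^\perp
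\quad\text{and}\quad
\vec Z''=(Q^\perp+Q'^\perp)\otimes(P^\perp+P'^\perp).$$
The former contains $(Q^\perp\cap Q'^\perp)\otimes(P^\perp+P'^\perp)$ and $(Q^\perp+Q'^\perp)\otimes(P^\perp\cap P'^\perp)$, so it has codimension at most $4L^2$ in the latter. Hence the uniform probabilities on $\Delta$ and on $\vec\Delta$ are $L$-spread on the cells $Z''$ and $\vec Z''$. We have $\Delta-\vec\Delta=\Delta$ and $Z''-\vec Z''=Z''$. By Step 1, it thus remains to find the law of $\cork X$ for $X$ uniform in $Z''$.

\vskip 1mm
\noindent\emph{Step 3: the corank in a cell.}
The matrices of $Z''$ have a common restriction to $P\cap P'$, whose kernel has dimension $a$. Their transposes have a common restriction to $Q\cap Q'$, whose kernel has dimension $b$. In suitable bases, $X$ has $a$ zero columns and $b$ zero rows. After deleting them, we are left with $a'$ prescribed independent columns and $b'$ prescribed independent rows, with $a'$ and $b'$ bounded, and all the other entries are uniform and independent.

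Let $e_0$ be the rank of the $b'\times a'$ corner, and put $e:=a'+b'-e_0$. Pivot first in this corner, and then in the remaining prescribed rows and columns. This gives $\rk X=e+\rk X'$, with $X'$ uniform of size $(n-e-b)\times(n-e-a)$. So the law of $\cork X=(n-e)-\rk X'$ is close to $\pi_{a,b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Set $L:=2C+2$. Let $\xi\leq q^{Cn}\mu$ be a measure of mass at least $q^{-n}$. Starting from $Z=\calM$, replace $Z$ with $Z\cap W$ as long as there is a wall $W\not\supset Z$ such that $\xi(Z\cap W)>q^{-n/2}\xi(Z)$. After $k$ steps the cell $Z$ has order $k$, and
$$q^{-n-kn/2}\leq\xi(Z)\leq q^{Cn-kn+k^2}.$$
This is impossible for $k=L+1$. When the process stops, the normalized restriction of $\xi$ to $Z$ is therefore $L$-spread on $Z$.

Call two matrices $\calH$-equivalent when they lie in the same walls of $\calH$. Apply the above to the restriction of $\nu$ to an $\calH$-class, remove the piece so obtained, and repeat as long as possible. Doing this for every class, we get
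$$\nu=\sum_\alpha w_\alpha\nu_\alpha+\nu^*,$$
where $\nu^*$ has mass at most $2^Nq^{-n}$, and each $\nu_\alpha$ is $L$-spread on a cell $Z_\alpha$ and is carried by one $\calH$-class. A wall of $\calH$ that meets the support of $\nu_\alpha$ has $\nu_\alpha$-measure $1$, so it contains $Z_\alpha$. Decompose $\nu'$ likewise, with weights $w'_\beta$, measures $\nu'_\beta$ and cells $Z'_\beta$.

If every wall containing both $Z_\alpha$ and $Z'_\beta$ belongs to $\calH$, then the type in Proposition \ref{spread} equals $t_\calH(A,B)$ on the support of $\nu_\alpha\otimes\nu'_\beta$. These pairs $(\alpha,\beta)$ contribute $o(1)$ in total.

For any other pair, the two cells lie in a common wall $W$ with $\nu(W)<\tau$ or $\nu'(W)<\tau$. A given $Z'_\beta$ lies in at most $q^L$ walls, and $\sum_{Z_\alpha\subset W}w_\alpha\leq\nu(W)$. Hence the pairs of the first kind have total weight $\sum w_\alpha w'_\beta\leq\tau q^L$, and by symmetry so do those of the second kind.
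\end{proof}

\section{The case of dependent ranks}\label{depsection}

Until the end of Section \ref{semilinear}, we fix $\eps\in(0,1/2]$ and assume that $\dep(\varphi,\psi)\geq\eps$. The numbers $\tau,\delta_1,\delta_2,\dots$ below are all at least $\eps^{O_q(1)}$, and the integers $i$, $C$, $s$ and $r$ are all $O_q(\log(1/\eps))$. We write $\varphi A$ for $\varphi(A)$.

\subsection{From dependence to walls}

Put $\kappa:=\cork(A-B)$ and $\kappa':=\cork(\varphi A-\psi B)$. Let $\Delta_i$ be the total variation distance between the laws of $\kappa'$ under $\rho_i(A-B)\,\mu\otimes\mu$ and under $\mu\otimes\mu$. The $q$-binomial theorem gives
$$\one_{\kappa=j}=\sum_{i\geq j}(-1)^{i-j}q^{\binom{i-j}2}\gauss ij\gauss\kappa i.$$
By \eqref{rho}, the coefficient of $\rho_i(A-B)$ in this sum is at most $16q^{-(i^2+j^2)/2}$ in absolute value. Moreover, $\dep(\varphi,\psi)=\sum_j\operatorname{Cov}(\one_{\kappa=j},G_j(\kappa'))$ for suitable functions $G_j$ with values in $\{0,1\}$. Since $\sum_{j\geq0}q^{-j^2/2}<3$, we find
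$$\eps\leq48\sum_{i\geq1}q^{-i^2/2}\Delta_i.$$
We have $\sum_{i\geq1}q^{-i^2/2}<1.01$ and $\Delta_i\leq1$. Hence there is some $i=O_q(\log(1/\eps))$ with $\Delta_i\geq\eps_1:=\eps/100$. We fix this $i$, we set $h:=\rho_i-1$, and we choose $G:\mathbb N\to\{0,1\}$ such that
\begin{equation}\label{corr}
\bigl|\E\,h(A-B)\,G(\kappa')\bigr|\geq\eps_1.
\end{equation}

We first discard the large fibres. Choose $r_0>2i$ minimal with $2q^{2i-r_0}\leq(\eps_1/8)^2$, and set $C:=2r_0+1$. Let $S$ be the union of the fibres of $\varphi$ that have at most $q^{Cn}$ elements, and define $S'$ in the same way for $\psi$.

\begin{lemme}\label{fibres}
Let $\Theta(A,B)\in[-1,1]$ vanish for $A\in S$, and depend on $A$ only through $\varphi A$. Then $|\E\,h(A-B)\Theta(A,B)|\leq\eps_1/4$.
\end{lemme}

\begin{proof}
Given $A$, let $A'$ be uniform in the fibre of $A$. By averaging over the fibres and using the Cauchy--Schwarz inequality, we see that the square of the quantity under consideration is at most
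$$\E_{A,A'}\,\one_{A\notin S}\ \E_B\,h(A-B)h(A'-B).$$
By Lemma \ref{planting}(i), the inner expectation is always $O(1)$, and it is at most $2q^{2i-r_0}$ when $\rk(A-A')\geq r_0$. At most $q^{2r_0n}$ matrices have rank less than $r_0$. So, for $A\notin S$, the event $\rk(A-A')<r_0$ has probability at most $q^{-n}$.
\end{proof}

For an admissible subspace $U$, let $\nu_U$ be the image under $\varphi$ of the restriction of $\mu_U$ to $S$. Define $\nu'_U$ in the same way from $\psi$ and $S'$. We write $\nu$ and $\nu'$ when $U=\{0\}$. By the definition of $S$ and $S'$,
\begin{equation}\label{density}
\nu_U,\ \nu'_U\leq q^{(C+\dim U)n}\mu.
\end{equation}
Put $J(\xi,\xi'):=\iint G(\cork(X-Y))\,d\xi(X)\,d\xi'(Y)$. Lemma \ref{fibres} and its analogue for $\psi$ allow us to insert the factor $\one_S(A)\one_{S'}(B)$ in \eqref{corr} at a cost of $\eps_1/2$. For a random $i$-space $U$, this gives
\begin{equation}\label{corr2}
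\bigl|\E_U\,J(\nu_U,\nu'_U)-J(\nu,\nu')\bigr|\geq\eps_1/2.
\end{equation}

Define $\tau$ by $2\tau q^{2(C+i)+2}=\eps_1/16$. Let $\calH$ be the set of walls with $\nu(W)\geq\tau/2$. It has $O(1)$ elements by Lemma \ref{fewwalls}. We call an $i$-space $U$ \textbf{active} when there is a wall $W\notin\calH$ such that $\nu_U(W)\geq\tau$ and $\nu'_U(W)\geq\tau$. We then choose one such wall and denote it by $W(U)$. Every event involving $W(U)$ is understood to include the condition that $U$ is active.

\begin{lemme}\label{active}
A random $i$-space is active with probability at least $\eps_1/4$. For every wall $W$, one has $\Prob(W(U)=W)=o(1)$.
\end{lemme}

\begin{proof}
Theorem \ref{structure} applies with $\calH$ to $(\nu,\nu')$, and also to $(\nu_U,\nu'_U)$ when $U$ is not active. Its main term depends only on the masses of the $O(1)$ $\calH$-classes. By Lemma \ref{planting}(ii), with probability $1-o(1)$ these masses for $(\nu_U,\nu'_U)$ differ by $o(1)$ from those for $(\nu,\nu')$. So \eqref{corr2} gives
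$$\eps_1/2\leq\Prob(U\text{ is active})+\eps_1/8+o(1).$$
If $W(U)=W$, then $\nu_U(W)-\nu(W)\geq\tau/2$, which has probability $O(q^{-n})$ by the same lemma.
\end{proof}

\subsection{From subspaces to points}

\begin{prop}\label{points}
There is a set of points, of proportion at least $\delta_2$, and for each point $p$ in it a wall $W_p$, such that $\nu_p(W_p)\geq\tau\delta_2$ and $\nu'_p(W_p)\geq\tau\delta_2$. Moreover, each wall equals $W_p$ for a proportion $o(1)$ of the points.
\end{prop}

\begin{proof}
Put $\delta_1:=\tau\eps_1/4$, and choose $s\geq2i$ minimal with $q^{4i-s}\leq\delta_1^2q^{-C}/4$. Take a random $s$-space $T$, a uniform matrix $A\in Z_T$, and independent uniform $i$-subspaces $U_1,U_2$ of $T$. Call an $i$-subspace $U\subset T$ a \emph{hit} when it is active, $A\in S$ and $\varphi A\in W(U)$. Then $U_1$ is a hit with probability at least $\delta_1$.

By \eqref{density} and Lemma \ref{fewwalls}(i), with probability $1-o(1)$ the hits give at most $q^{C+s}$ different walls. The Cauchy--Schwarz inequality therefore shows that the event $\Omega:=\{W(U_1)=W(U_2)\}$ satisfies
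$$\Prob(\Omega)\geq\delta_1^2q^{-C-s}-o(1).$$

Put $e:=\dim(U_1\cap U_2)$. We have $\Prob(e\geq1)\leq q^{2i-s}$ and $\Prob(e\geq2)\leq q^{4i-2s}$. Given $e$, the pair $(U_1,U_2)$ is uniform among the pairs with admissible sum and with intersection of dimension $e$. For $e=0$, its law is close to that of two independent random $i$-spaces, so $\Prob(\Omega\mid e=0)=o(1)$ by Lemma \ref{active}. It follows that
$$\Prob(\Omega\mid e=1)\geq3\delta_2-o(1),\qquad\text{where }\delta_2:=\delta_1^2q^{-C-2i}/4.$$

For $e=1$, the law of the pair is close to the one obtained by choosing a random point $p$, and then $U_1$ and $U_2$ independently among the admissible $i$-spaces that contain $p$. Let $W_p$ be a wall $W$ that maximizes $\Prob(W(U)=W\mid U\supset p)$, and let $\beta(p)$ be the maximum. Then $\E\,\beta(p)\geq2\delta_2$, so $\beta(p)\geq\delta_2$ for a proportion at least $\delta_2$ of the points.

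These points have the required properties. Indeed, $\nu_p$ and $\nu'_p$ are the averages of $\nu_U$ and $\nu'_U$ over $U\supset p$. Moreover, for every wall $W$,
$$\delta_2\,\Prob\bigl(\beta(p)\geq\delta_2,\ W_p=W\bigr)\leq\Prob(W(U)=W)=o(1).\qedhere$$
\end{proof}

Composing both $\varphi$ and $\psi$ with transposition exchanges the two kinds of walls, and it affects neither the assumption nor the conclusion of Theorem \ref{main}(a). We may thus assume that at least half of the walls $W_p$ are column walls. If $v$ spans such a point $p$, choose a vector $f(v)$ with $W_p=Z_{\F f(v)}$.

Put $\delta_3:=\tau\delta_2/3$. We have obtained a set $\Sigma\subset V\setminus V_\infty$ with $|\Sigma|\geq\delta_3|V|$, and a map $f:\Sigma\to V\setminus V_\infty$, with the following properties:
\begin{enumerate}[(F1)]
\item every fibre of $f$ has $o(|V|)$ elements;
\item for $v\in\Sigma$, one has $\Prob\bigl(A\in S,\ f(v)\in\varphi A\mid v\in A\bigr)\geq\delta_3$, and the same holds with $(\psi,S')$ in place of $(\varphi,S)$.
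\end{enumerate}

\subsection{From points to a semilinear map}\label{semilinear}

\begin{lemme}\label{energy}
There are at least $\delta_4|V|^3$ quadruples in $\Sigma^4$ that satisfy $v_1+v_2=v_3+v_4$ and
\begin{equation}\label{quad}
f(v_1)+f(v_2)=f(v_3)+f(v_4).
\end{equation}
\end{lemme}

\begin{proof}
Put $\delta:=\delta_3^2/2$, and choose $s\geq4$ minimal with $q^{8-s}\leq\delta^4q^{-C}/4$. Take a random $s$-space $T$, a uniform matrix $A\in Z_T$, and independent uniform vectors $v_1,\dots,v_4\in T$. Call $v\in T$ a \emph{hit} when $v\in\Sigma$, $A\in S$ and $f(v)\in\varphi A$. By (F2), $v_1$ is a hit with probability at least $\delta$.

The images of the hits under $f$ lie in the graph $\varphi A$, so the dimension of their span is the order of the corresponding family of walls. By \eqref{density} and Lemma \ref{fewwalls}(i), this dimension is at most $C+s$ with probability $1-o(1)$. Let $\Omega$ be the event that $v_1,\dots,v_4$ lie in $\Sigma$ and satisfy \eqref{quad}. The inequalities of Cauchy--Schwarz and Jensen give
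$$\Prob(\Omega)\geq\delta^4q^{-C-s}-o(1).$$

Let $N\subset\F^4$ be the space of linear relations between the $v_k$. Given $N=\{0\}$, the law of the quadruple is close to the uniform law on $V^4$, so $\Omega$ then has probability $o(1)$ by (F1). We have $\Prob(\dim N\geq2)\leq q^{8-2s}$, and $\Prob(N=\F c)\leq q^{-s}$ for each $c\neq0$. Hence some $c\neq0$ satisfies
$$\Prob(\Omega\mid N=\F c)\geq2\delta_4,\qquad\text{where }\delta_4:=\delta^4q^{-C-4}/4.$$
Given $N=\F c$, the law of the quadruple is close to the uniform law on the solutions of $\sum c_kv_k=0$ in $V^4$. So at least $\delta_4|V|^3$ of these solutions lie in $\Sigma^4$ and satisfy \eqref{quad}. No $c_k$ is zero, since otherwise $v_k$ would be independent of the other three vectors and (F1) would be contradicted.

Consider the four subsets $\Gamma_k:=\{(c_kv,\pm f(v))\mid v\in\Sigma\}$ of $V\times V$, with the signs $+,+,-,-$. Each is the image of the graph $\Gamma$ of $f$ under a group automorphism, so it has as many additive quadruples as $\Gamma$. By H\"older's inequality for their Fourier transforms, the number of solutions of $\gamma_1+\dots+\gamma_4=0$ with $\gamma_k\in\Gamma_k$ is at most this common number. The lemma follows.
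\end{proof}

We now use two known results. Let $\Gamma$ be a finite subset of an $\F$-vector space, and let $M\geq2$.
\begin{itemize}
\item If $\Gamma$ has at least $|\Gamma|^3/M$ additive quadruples, then some $\Gamma'\subset\Gamma$ satisfies $|\Gamma'|\geq M^{-O(1)}|\Gamma|$ and $|\Gamma'+\Gamma'|\leq M^{O(1)}|\Gamma'|$, with absolute constants. This is the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}.
\item If $|\Gamma+\Gamma|\leq M|\Gamma|$, then $\Gamma$ is covered by $M^{O_q(1)}$ cosets of an additive subgroup with at most $|\Gamma|$ elements. This is Marton's conjecture, proved in \cite{GGMT}.
\end{itemize}
Applied to the graph of $f$, they give a subgroup $\Lambda$ of $V\times V$, with $|\Lambda|\leq|V|$, one coset of which contains at least $\delta_5|V|$ points of that graph. The first projection of $\Lambda$ has at least $\delta_5|V|$ elements, so its kernel $\Lambda_0$ has at most $1/\delta_5$ elements. A complement of $\Lambda_0$ in $\Lambda$ is contained in the graph of an additive map $\ell:V\to V$. By the pigeonhole principle, there is a vector $w\in V$ such that
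$$f(v)=\ell(v)+w\quad\text{for at least $\delta_5^2|V|$ vectors }v\in\Sigma.$$
By (F1), $|\ell(V)|$ tends to infinity with $n$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Choose $A$ uniformly, and then $v$ uniformly in $A$. By (F2), the event that $A\in S$ and $\ell(v)+w\in\varphi A$ has probability at least $2\delta_6$, where $\delta_6:=\delta_3\delta_5^2/4$. The set of vectors $v\in A$ with $\ell(v)+w\in\varphi A$ is either empty or a coset of the subgroup
$$A_0:=\{v\in A\mid\ell(v)\in\varphi A\}.$$
So there is a set $D\subset S$ with $\mu(D)\geq\delta_6$ such that $A_0$ has index at most $1/\delta_6$ in $A$ for every $A\in D$. There is a similar set $D'$ for $\psi$, with the same map $\ell$.

Let $(b_k)$ be a basis of $\F$ over its prime subfield, and $(b_k^*)$ be the dual basis for the trace form. For an automorphism $\sigma$ of $\F$, set
$$\ell_\sigma(v):=\sum_k\sigma(b_k^*)\,\ell(b_kv).$$
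Then $\ell_\sigma$ is $\sigma$-semilinear and $\ell=\sum_\sigma\ell_\sigma$. Fix $\sigma$ such that $R:=\rk\ell_\sigma$ is greatest, so that $R\to\infty$. The map $\ell_\sigma$ sends $\bigcap_kb_k^{-1}A_0$ into $\varphi A$. Hence there is an integer $r=O_q(\log(1/\eps))$ such that, for $A\in D$, the subspace
$$A_1:=\{v\in A\mid\ell_\sigma(v)\in\varphi A\}$$
has codimension at most $r$ in $A$, and likewise for $\psi$ on $D'$. We may assume that $4q^{-r^2}\leq\delta_6/2$.

We now show that $\ell_\sigma$ is almost bijective. By \eqref{schubert}, we have $\dim(A\cap\Ker\ell_\sigma)<\max(0,n-R)+r$ outside a set of measure at most $4q^{-r^2}$. Hence, on a subset of $D$ of measure at least $\delta_6/2$,
$$\dim(\varphi A\cap\im\ell_\sigma)\geq\dim\ell_\sigma(A_1)\geq\min(n,R)-2r.$$
Since $\nu\leq q^{Cn}\mu$, a second application of \eqref{schubert} gives
$$\delta_6/2\leq4\,q^{Cn}\,q^{-(n-2r)(\min(R,\,2n-R)-2r)}.$$
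For large $n$ this forces $\min(R,2n-R)\leq2r+C$. As $R\to\infty$, we conclude that $2n-R\leq2r+C$.

Let $g$ be a $\sigma$-semilinear bijection of $V$ that agrees with $\ell_\sigma$ on a complement $V_1$ of $\Ker\ell_\sigma$. For $A\in D$, the space $g(A_1\cap V_1)$ lies in $g(A)\cap\varphi A$, so $d(g(A),\varphi A)\leq3r+C$. The same holds for $\psi$ on $D'$.
\end{proof}

\subsection{The converse, and the stability of Hua's theorem}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $r$ is an integer. Let $D$ and $D'$ be the two sets in \eqref{close}. Since $g$ is an isometry, we have $|\kappa-\kappa'|\leq2r$ on $D\times D'$. Among the first $\lceil2/\delta^2\rceil$ multiples $j$ of $4r+1$, there is one for which the event $\Omega:=\{|\kappa'-j|\leq2r\}$ has probability at most $\delta^2/2$. By \eqref{mixing},
$$\Prob(\kappa=j,\ \Omega)\geq\Prob(\kappa=j,\ A\in D,\ B\in D')\geq\delta^2\,\Prob(\kappa=j)-o(1).$$
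Hence $\dep(\varphi,\psi)\geq\delta^2q^{-j^2}/8-o(1)$.
\end{proof}

\begin{Rem}\label{sharp}
Let $\varphi=\psi$ be the identity on a set of measure $\delta$, and zero elsewhere. By \eqref{mixing}, the two sides of \eqref{exact} have covariance $c_q(1-c_q)\delta^2+o(1)$. Yet $\varphi$ is within bounded distance of a Chow map on a set of measure at most $\delta+o(1)$. So the proportion in Theorem \ref{main}(a) must decay as a power of $\eps$.

Next, let $\varphi=\psi$ replace the first $k$ rows with zeros. The event $\kappa'>k$ has probability at least $q^{-k-1}$ and excludes $\kappa=0$, so $\dep(\varphi,\psi)\geq q^{-k-1}/4$. The image of $\varphi$ has measure $q^{-kn}$, and a ball of radius $r$ in $\calG$ has $O(q^{2rn})$ elements. Hence \eqref{close} requires $r\geq k/2$. So the logarithm is needed too.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{stable}]
Take $\psi=\varphi$. The event $\kappa'>r$ excludes $\kappa=0$ and is implied by $\kappa=2r+1$, so $\dep(\varphi,\varphi)\geq q^{-(2r+1)^2}/16$. Let $g$ be given by Theorem \ref{main}. Put
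$$A^*:=g^{-1}(\varphi A)\in\calG,\qquad D_R:=\{A\in\calM\mid d(A,A^*)\leq R\}.$$
There is an integer $R_0=O_q(r^2)$ with $\mu(D_{R_0})\geq q^{-R_0}$.

Let $R$ and $m$ be fixed positive integers, and set $k:=m+r+R$. We claim that
\begin{equation}\label{propagate}
\E_B\,\rho_k(A-B)\one_{D_R}(B)>5q^{-m}\quad\Longrightarrow\quad d(A,A^*)<k+m.
\end{equation}
The expectation is the probability that $B\in D_R$, when $U$ is a uniform $k$-subspace of $A$ and $B$ is uniform in $Z_U$. If $B\in D_R$, then
$$\dim(A^*\cap B)\geq\dim(A^*\cap B^*)-R\geq\dim(A\cap B)-r-R\geq m.$$
Assume that $d(A,A^*)\geq k+m$. Then $U\cap A^*\neq\{0\}$ with probability at most $q^{-m}$. When $U\cap A^*=\{0\}$, each $m$-subspace of $A^*$ lies in $B$ with probability at most $q^{-mn}$, so $\dim(A^*\cap B)\geq m$ with probability at most $4q^{-m^2}$. This proves \eqref{propagate}.

Apply \eqref{propagate} with $R=R_0$ and $m=R_0+4$. By \eqref{mixing}, its premise holds for all $A$ outside a set of measure $o(1)$. Thus $\mu(D_{R_1})=1-o(1)$, where $R_1:=3R_0+r+8$. Apply it again with $R=R_1$ and $m=3$. Since $\rho_k$ is bounded in $L^2$, the premise now holds for every $A$. Hence $d(\varphi A,g(A))\leq R_2:=R_1+r+6$ for all $A\in\calM$.

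Finally, put $e:=d(V_\infty,g(V_\infty))$. The space $g^{-1}(V_\infty)$ contains an admissible $e$-space, which lies in some $A\in\calM$. Then $\dim(g(A)\cap V_\infty)\geq e$, whereas $\varphi A\cap V_\infty=\{0\}$. So $e\leq R_2$. Exchange bases of complements of $V_\infty\cap g(V_\infty)$ in $V_\infty$ and in $g(V_\infty)$. This gives $g_1\in\GL(V)$ with $\rk(g_1-\mathrm{id})\leq e$ and $g_1(g(V_\infty))=V_\infty$. Then $h:=g_1\circ g$ is a Hua map, and $\rk(\varphi A-h(A))\leq2R_2$ for all $A$.
\end{proof}

\section{The case of a small error rate}\label{errsection}

We begin by checking that non-singularity separates matrices with positive probability. Set $\gamma:=1/(16q)$.

\begin{lemme}\label{separate}
\begin{enumerate}[(i)]
\item If $A\neq A'$ in $\calM$, then for a proportion at least $\gamma$ of the matrices $B$, the matrix $A-B$ is non-singular and $A'-B$ is singular.
\item If $E\in\calG$ and $E\neq V_\infty$, then $\mu\{A\mid A\cap E\neq\{0\}\}\geq\gamma$.
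\end{enumerate}
\end{lemme}

\begin{proof}
For (i), put $Y:=A'-A$, take $X$ uniform in $\GL_n(\F)$, and let $N$ be the number of vectors $x\notin\Ker Y$ with $Xx=-Yx$. For (ii), take $A$ uniform in $\calM$, and let $N$ be the number of vectors of $E\setminus V_\infty$ that lie in $A$. In both cases $1/2\leq\E N\leq1$. The proportional pairs contribute $(q-1)\E N$ to $\E N^2$, and the other pairs contribute at most $1$. So $\Prob(N>0)\geq(\E N)^2/\E N^2\geq1/(4q)$. In (i) we lose a further factor $\mu(\GL_n(\F))>1/4$.
\end{proof}

We now prove Theorem \ref{robust}. Let $\eta>0$ be a sufficiently small constant that depends only on $q$. By taking $K\geq2\eta^{-2}$, we may assume that $\eps:=\err(\varphi,\psi)\leq\eta^2$. Since $n$ is large, terms $o(1)$ are absorbed in $O_q(\eta)$.

\subsection{From matrices to walls}

Let $S$ be the set of matrices $A$ for which \eqref{exact} fails for a proportion less than $\gamma/2$ of the matrices $B$. Then $\mu(S)\geq1-2\eps/\gamma$, and $\varphi$ is injective on $S$ by Lemma \ref{separate}(i). Define $S'$ symmetrically for $\psi$. Define $\nu_U$ and $\nu'_U$ from these sets as in Section \ref{depsection}. Then \eqref{density} holds with $C=0$.

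Take a random point $p$, and $A,B$ independent in $Z_p$. The matrix $A-B$ is singular, and $\|\rho_1\|_{L^2(\mu)}^2\leq1+q^2$. By the Cauchy--Schwarz inequality, $\varphi A-\psi B$ is non-singular with probability $O_q(\eta)$.

On the other hand, let $\calH_p$ be the set of walls with $\nu_p(W)\geq\eta$, which is bounded by Lemma \ref{fewwalls}. Theorem \ref{structure}, with $C=1$ and $G=\one_{\{0\}}$, shows that for given $p$ this probability is at least
$$c_q\Bigl(\nu_p(\calM)\,\nu'_p(\calM)-\sum_{W\in\calH_p}\nu_p(W)\,\nu'_p(W)\Bigr)-O_q(\eta).$$
Therefore $\E_p\sum_{W\in\calH_p}\nu_p(W)\nu'_p(W)\geq1-O_q(\eta)$.

Two distinct walls meet in a set of measure $O(q^{-n})$ for both $\nu_p$ and $\nu'_p$. Hence $\sum_{W\in\calH_p}\sqrt{\nu_p(W)\nu'_p(W)}\leq1+o(1)$. If $W_p$ is a wall that maximizes $\nu_p(W)\nu'_p(W)$, it follows that
\begin{equation}\label{heavy}
\E_p\,\nu_p(W_p)\geq1-O_q(\eta)\quad\text{and}\quad\E_p\,\nu'_p(W_p)\geq1-O_q(\eta).
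\end{equation}

Call an admissible $3$-space $T$ \textbf{regular} when the following hold:
\begin{enumerate}[(R1)]
\item $\nu_U\bigl(\bigcap_{p\subset U}W_p\bigr)\geq1/2$ for every non-zero subspace $U\subset T$;
\item whenever three points $p_1,p_2,p_3$ span $T$, the family $(W_{p_1},W_{p_2},W_{p_3})$ has order $3$.
\end{enumerate}
By \eqref{heavy} and Markov's inequality, a random $3$-space satisfies (R1) with probability $1-O_q(\eta)$. If (R1) holds and (R2) fails, then one of the walls $W_{p_k}$ contains the intersection of the previous ones, which leaves at most $q^2$ possibilities for it. But every wall $W$ satisfies
$$\Prob\bigl(W_p=W,\ \nu_p(W)\geq1/2\bigr)\leq2\nu(W)\leq2q^{-n},$$
and the law of a spanning triple of points of a random $3$-space is close to that of three independent points. So a random $3$-space is regular with probability $1-O_q(\eta)$.

Let $T$ be regular. By (R1) and \eqref{density}, the family $(W_p)_{p\subset U}$ has order at most $\dim U$ for every $U\subset T$. By (R2), distinct points of $T$ have distinct walls. A cell of type $(1,1)$ lies in only two walls, whereas a $2$-space contains $q+1\geq3$ points. So the walls $W_p$ with $p\subset T$ are all column walls or all row walls.

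It follows that two independent random points have walls of the same kind with probability $1-O_q(\eta)$. After composing $\varphi$ and $\psi$ with transposition if necessary, we may assume that $W_p$ is a column wall $Z_{f(p)}$ with probability $1-O_q(\eta)$. We add to the definition of a regular $3$-space that its walls are column walls.

On a regular $T$, the map $f$ is then a bijection onto the set of points of another $3$-space, and it maps collinear points to collinear points. By the fundamental theorem of projective geometry, it is induced by a semilinear injection $g_T:T\to V$, which is unique up to a scalar.

\subsection{From walls back to matrices}

Fix a vector $v_0$ such that $v_0,v,v'$ span a regular $3$-space for a proportion $1-O_q(\eta)$ of the pairs $(v,v')\in V^2$. Fix a non-zero $w_0\in f(\F v_0)$. Let $F(v)$ be the vector $w\in f(\F v)$ such that $w_0+w\in f(\F(v_0+v))$ if there is exactly one such vector, and let $F(v):=0$ otherwise.

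If $T\ni v_0$ is regular and $g_T$ is normalized by $g_T(v_0)=w_0$, then $F=g_T$ on $T\setminus\F v_0$. Hence $F(v+v')=F(v)+F(v')$ with probability $1-O_q(\eta)$. By the theorem of Blum, Luby and Rubinfeld \cite{BLR}, a map between finite abelian groups that is additive outside a sufficiently small proportion $\zeta$ of the pairs equals a homomorphism outside a proportion $O(\zeta)$ of the points. So $F$ equals an additive map $g:V\to V$ outside a proportion $O_q(\eta)$ of $V$. In particular,
\begin{equation}\label{agree}
\Prob_v\bigl(W_{\F v}=Z_{\F g(v)}\bigr)\geq1-O_q(\eta).
\end{equation}

\begin{lemme}
The map $g$ is a semilinear bijection.
\end{lemme}

\begin{proof}
If $v_0,v,v'$ span a regular $3$-space $T$, then the restrictions of $F$ to $\F v\setminus\{0\}$ and to $\F v'\setminus\{0\}$ determine the same field automorphism, namely that of $g_T$. So there is one automorphism $\sigma$ such that a proportion $1-O_q(\eta)$ of the vectors $v$ satisfy $g(\lambda v)=\sigma(\lambda)g(v)$ for all $\lambda\in\F$. These vectors form a subgroup of $V$, which must be $V$ itself.

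Assume that $g(z)=0$ with $z\neq0$. By \eqref{heavy} and \eqref{agree}, there is a vector $v$ such that $p:=\F v$ and $p':=\F(v+z)$ are distinct points with the same wall $W$, and such that $\nu_p(W)$ and $\nu_{p'}(W)$ are both at least $2/3$. All walls have the same cardinality, $|Z_p\cap Z_{p'}|\leq q^{-n}|W|$, and $\varphi$ is injective on $S$. This gives $|W|\geq(4/3-q^{-n})|W|$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
Choose $A$ uniformly and then $v$ uniformly in $A$. By \eqref{heavy} and \eqref{agree}, we have $g(v)\in\varphi A$ with probability $1-O_q(\eta)$. The set $\{v\in A\mid g(v)\in\varphi A\}$ is a subspace of $A$, so it equals $A$ as soon as it contains more than half of $A$. Hence $\varphi A=g(A)$ outside a set of measure $O_q(\eta)$, and the same holds for $\psi$.

If $g(V_\infty)\neq V_\infty$, then Lemma \ref{separate}(ii) with $E=g^{-1}(V_\infty)$ shows that $g(A)\notin\calM$ on a set of measure at least $\gamma$. This is impossible for $\eta$ small. Thus $g$ induces a Hua map $h$.

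It remains to improve $O_q(\eta)$ to $O_q(\eps)$. Composing $\varphi$ and $\psi$ with $h^{-1}$, we may assume that $h$ is the identity. Suppose that $\varphi A\neq A$. By Lemma \ref{separate}(i), and because $\psi B=B$ outside a set of measure $O_q(\eta)\leq\gamma/2$, condition \eqref{exact} fails for a proportion at least $\gamma/2$ of the matrices $B$. Therefore $\mu\{A\mid\varphi A\neq A\}\leq2\eps/\gamma$, and the same bound holds for $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
The proportion in question is $\err(u,\vec u)$. If it is small enough in terms of $q$, then Theorem \ref{robust} shows that $u$ and $\vec u$ both agree with one Hua map $h$ on more than half of $\calM$. These three maps are affine over the prime subfield of $\F$, so $u=h=\vec u$. Finally, a Hua map that is $\F$-linear is a Frobenius map.
\end{proof}

\end{document}
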